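\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\pt}[1]{{\it (#1)}}

\title{Smooth realizations by geometrically continuous splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article determines when rational $G^r$ gluing data can be smoothly realized by polynomial
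splines, for every order $r$ and in every dimension. On a fixed mesh, a realization exists exactly
when there is a chart of formal power series at each point. The splines are then dense in the $C^r$
functions. If the mesh may be subdivided, the classical compatibility conditions suffice, and
density holds in bounded degree. If the gluing data may be chosen as well, then every closed smooth
manifold is realized by simplicial patches of total degree $r+1$. This degree does not depend on the
dimension, and it is optimal for submanifolds of arbitrary codimension. Finally, denominators in the
gluing data are unavoidable once a rational Pontryagin class is non-zero.\\

\noindent{\bf Keywords.} Geometric continuity, Polynomial splines, Smooth realization, Minimal degree.
\end{abstract}

\section{Introduction}

A geometrically continuous model is built in two stages \cite{DeRose}, \cite{Hahn}. First,
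polytopes of dimension $n$ are joined along facets, and the $r$-jet of a transition map is
prescribed on each common facet. This {\em gluing data} defines a linear space of $G^r$ polynomial
splines. Then one looks for splines $f_1,\ldots,f_D$ that embed the glued space into $\RR^D$ as a
$C^r$ submanifold. The basic existence questions are whether such a {\em smooth realization} is
possible, and in which degree.

The classical requirement is that the transition jets around any point compose to the identity.
Peters and Fan \cite{PF} discovered that this is not enough. Vidunas \cite{V} traced their
obstruction to two local equations at the crossing vertices of a $G^1$ surface, and determined the
structure and dimension of the spline spaces when these equations hold; see also \cite{MVV}.
He notes in \cite[\S 1]{V} that sufficiency of the known constraints is unproved. In
\cite[\S 7]{V} he expects that splines give an embedding in $\RR^3$ whenever the corresponding
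differential surface has one. An algebraic framework for all $n$ and $r$ is given in \cite{MMVY},
with explicit results for surfaces. For $n\ge 3$ the constraints are no longer concentrated at
finitely many points. They form systems of differential equations along the faces, and we know of
no earlier criterion for realizability.

The published degree bounds for arbitrary topology concern surfaces as well. Prautzsch \cite{Pr}
and Reif \cite{Re} construct $G^r$ surfaces of bidegree $s(r+1)$, where $s$ measures flexibility
at the extraordinary points and usually equals $2$. The triangular construction in \cite{PU} has
total degree at least $4r+1$. For comparison, the $C^r$ finite elements of \cite{HLW} on flat
simplicial meshes have degree $2^nr+1$.

We prove the following results for all $n\ge1$ and $r\ge 1$.
\begin{itemize}
\item {\em The classical conditions are sufficient after subdivision.} Any rational gluing data
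satisfying them has a smooth realization by splines on a subdivided mesh. Splines of one fixed
degree on subdivisions are dense in the $G^r$ functions (Theorem \ref{th:subdiv}).
\item {\em On a fixed mesh, all obstructions are formal and pointwise.} If the gluing equations have
a non-degenerate solution in formal power series at each point, then there is a global realization
by polynomial splines, and these splines are dense in the $G^r$ functions (Theorem \ref{th:fixed}).
The expectation in \cite{V} is the case $n=2$, $r=1$.
\item {\em Total degree $r+1$ suffices in every dimension.} Each closed smooth submanifold of
$\RR^D$ is a $C^1$ limit of $G^r$ spline manifolds made of regular simplicial patches of total
degree $r+1$. This fails for degree $r$ (Theorem \ref{th:degree}). Thus every closed smooth manifold
can be assembled from quadratic B\'ezier simplices with continuous tangent spaces, and from cubic
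ones with continuous curvature. Note that tensor product patches of degree $r+1$ have total degree
$n(r+1)$.
\item {\em Polynomial gluing data is not enough.} If the transition jets are polynomial in both
directions, then all rational Pontryagin classes vanish (Theorem \ref{th:pont}).
\end{itemize}

Section \ref{sec:glue} extends the definitions of \cite{V} to all $n$ and $r$. Sections
\ref{sec:subdiv}--\ref{sec:top} prove the four results in the listed order. Their methods are
largely independent, and borrowed ideas are credited where they are used. Section \ref{sec:concl}
discusses the limitations of the results.

\section{Geometrically continuous gluing}
\label{sec:glue}

Throughout, {\em degree} means total degree. A function is {\em piecewise polynomial} if it is a
polynomial on each member of a finite partition into convex polyhedra. A $C^r$ function on a
polytope is the restriction of a $C^r$ function on $\RR^n$.

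\subsection{The gluing data}

\begin{definition}
A {\em mesh} $\cM$ is a connected space obtained from finitely many convex $n$-polytopes, called
{\em cells}, by identifying some facets in pairs through affine isomorphisms. We assume that each
cell embeds into $\cM$, and that two cells meet in a common face or not at all. Cells with a common
facet are {\em adjacent}.
\end{definition}

By construction, any two cells containing a point $p$ are joined by a chain of adjacent cells
containing $p$. For adjacent cells $\sigma,\sigma'$ we use affine coordinates $(u,v)$, $(u,v')$ in
$\RR^{n-1}\times\RR$, where $v,v'$ vanish on the common facet $\tau$ and the coordinates $u$ agree on it.

\begin{definition}
A {\em rational $G^r$ mesh} is a mesh with a transition map
\begin{equation} \label{eq:trans}
\phi_{\sigma\sigma'}(u,v)=\Big(u+\sum_{j=1}^r\beta_j(u)v^j,\ \sum_{j=1}^r\gamma_j(u)v^j\Big)
\end{equation}
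for each ordered pair of adjacent cells. Here $\gamma_j$ and the components of $\beta_j$ are
rational functions whose denominators have no zeros on $\tau$. At every point $p\in\cM$ we require:
\begin{itemize}
\item[\pt{G1}] Along any closed chain of adjacent cells containing $p$, the $r$-jets at $p$ of the
transition maps compose to the identity. In particular, the tangent spaces at $p$ of these cells
are identified with one space $T_p$.
\item[\pt{G2}] The tangent cones at $p$ of these cells, glued along their facets as in $\cM$, map
injectively to $T_p$.
\end{itemize}
\end{definition}

These are the classical conditions. Condition \pt{G2} excludes folds and winding, as in
\cite[\S 2.4]{V}. Nothing is assumed about crossing vertices. Any polyhedral subdivision of $\cM$ is
again a rational $G^r$ mesh, with identity transitions inside the old cells.

\begin{definition}
A {\em $G^r$ function} on $\cM$ is a collection of $C^r$ functions $g_\sigma$ on the cells such
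that, for adjacent cells, $g_\sigma$ and $g_{\sigma'}\circ\phi_{\sigma\sigma'}$ have equal
$r$-jets at all points of the common facet. These functions form an algebra $G^r(\cM)$ with the norm
$\max_\sigma\|g_\sigma\|_{C^r}$. A {\em spline} is a $G^r$ function whose pieces are polynomials.
A {\em chart} at $p$ consists of $n$ functions that are $G^r$ near $p$ and have independent
differentials at $p$. A {\em smooth realization} is an injective map $\cM\to\RR^D$ with components
in $G^r(\cM)$, of rank $n$ at every point of every closed cell.
\end{definition}

\subsection{Charts and realizations}

We use Whitney's extension theorem in the following form \cite{Wh}, \cite[Chapter I]{Mal}.
Let $Z\subset\RR^n$ be compact and {\em quasiconvex}, so that any $x,y\in Z$ are joined in $Z$ by a
piecewise $C^1$ path of length $O(|x-y|)$. Let $F_\alpha$ ($|\alpha|\le r$) be continuous functions
on $Z$, with $dF_\alpha=\sum_iF_{\alpha+e_i}dx_i$ along these paths for $|\alpha|<r$. Then they are
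the derivatives of a $C^r$ function on $\RR^n$ whose norm is at most
$C\max_\alpha\sup_Z|F_\alpha|$, where $C$ depends only on $Z$ and $r$. The same conclusion is
trivially true for finite $Z$.

The last part of the next lemma is a variant of Nachbin's approximation theorem \cite{Na}.

\begin{lemma} \label{lm:chart}
Let $\cM$ be a rational $G^r$ mesh.
\begin{itemize}
\item[\pt{i}] A chart $X$ at $p$ is bi-Lipschitz near $p$. Every $G^r$ function has the form
$G\circ X$ near $p$, with $G\in C^r(\RR^n)$.
\item[\pt{ii}] If a subset of $G^r(\cM)$ separates points and contains a chart at every point, then
finitely many of its members form a smooth realization.
\item[\pt{iii}] Let $f$ be a smooth realization. All $G^r$ maps close to $f$ are smooth
realizations, and the polynomials in the components of $f$ are dense in $G^r(\cM)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \pt{G2}, the piecewise linear part of $X$ identifies a neighborhood of $p$ with the intersection
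$V$ of a closed ball and a finite union of polyhedral cones with apex at its center. The set $V$ is
quasiconvex, with a constant independent of the radius. In these coordinates $X-\mathrm{id}$ has a
small differential on each cone if the radius is small. Hence it has a small Lipschitz constant, so
$X$ is bi-Lipschitz and $X(V)$ is quasiconvex. For a $G^r$ function $g$, the $r$-jets of the functions
$g_\sigma\circ X_\sigma^{-1}$ agree at common points. Whitney's theorem on $X(V)$ gives $G$.

For \pt{ii}, finitely many charts separate all pairs of distinct points in a neighborhood of the
diagonal of $\cM\times\cM$. The remaining pairs form a compact set, and are separated by finitely
many functions.

Both kinds of separation persist under $C^1$ small perturbations, which proves the first claim in
\pt{iii}. At each point some $n$ components of $f$ form a chart. By \pt{i} and a partition of unity
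in $\RR^D$, any $g\in G^r(\cM)$ equals $G\circ f$ with $G\in C^r(\RR^D)$. It remains to approximate
$G$ by polynomials in the $C^r$ norm on a ball containing $f(\cM)$.
\end{proof}

If $\cM$ is a closed topological manifold with a chart at every point, then the charts form a $C^r$
atlas. The $G^r$ functions are then the $C^r$ functions, and the smooth realizations are the $C^r$
embeddings.

\section{Splines on subdivided meshes}
\label{sec:subdiv}

\subsection{Extension from a face}

We need a version of Whitney's theorem for piecewise polynomials. The usual smoothing by convolution
is replaced by averaging along segments, as in the construction of box splines \cite{BHR}.

\begin{lemma} \label{lm:ext}
Let $F$ be a $k$-face of an $n$-simplex $\sigma$, with $k<n$. Let $e$ be a $C^r$ function near $F$.
Suppose that its derivatives of order $\le r$ vanish on $\partial F$, and that their restrictions
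to $F$ are piecewise polynomial of degree $\le m$. Then there is a piecewise polynomial
$E\in C^r(\sigma)$ with the same $r$-jets as $e$ on $F$, and with zero $r$-jets on all other
$k$-faces. Its degree is bounded in terms of $m,n,r$, and
\begin{equation} \label{eq:bound}
\|E\|_{C^r}\le C\max_{|\alpha|\le r}\,\sup_F|\partial^\alpha e|,
\end{equation}
where $C$ depends only on $\sigma$ and $r$.
\end{lemma}

\begin{proof}
We first ignore (\ref{eq:bound}). If $k=0$, multiply the Taylor polynomial of $e$ by a piecewise
polynomial cut-off function. Let $k\ge 1$. Using a partition of unity by tensor product B-splines
of class $C^r$, we may assume that $e$ vanishes near the facet $\tau$ of $\sigma$ opposite to some
vertex $O$ of $F$. Choose coordinates $(u,v)\in\RR^k\times\RR^{n-k}$ with the origin $O$, in which
$\sigma$ is the standard simplex and $F$ is given by $v=0$. The Taylor coefficients
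$e_\alpha(u)=\partial_v^\alpha e(u,0)/\alpha!$ on $F$ extend by zero to piecewise polynomials of
class $C^{r-|\alpha|}$ on $\RR^k$. They are supported in a compact set $S\subset F\setminus\tau$.

For a piecewise polynomial $h$ supported in the orthant $u\ge0$, and a vector $t$ with positive
entries, put
\[
I_th(u)=\int_0^\infty h(u-st)\,ds.
\]
This is a piecewise polynomial supported in the same orthant, of degree higher by at most one.
Choose $t$ parallel to no wall of the partition of $h$. Then every line in the direction $t$ meets
the walls in finitely many points, so $I_th$ is continuous even if $h$ is not. The operator $I_t$
commutes with distributional derivatives. If $h\in C^l$, its derivatives of order $l+1$ are
piecewise polynomial functions, and therefore $I_th\in C^{l+1}$.

Write $v^\alpha=v_{i_1}\cdots v_{i_j}$. Choosing $t_1,\ldots,t_j$ successively in this way, we get
$W=I_{t_j}\cdots I_{t_1}e_\alpha\in C^r$. Define
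\begin{align*}
E_\alpha(u,v)&=\sum_{J\subset\{1,\ldots,j\}}(-1)^{|J|}\,W\Big(u-\sum_{l\in J}v_{i_l}t_l\Big)\\
&=\int_0^{v_{i_1}}\!\!\!\cdots\int_0^{v_{i_j}}e_\alpha\Big(u-\sum_l s_lt_l\Big)\,ds_j\cdots ds_1 .
\end{align*}
By the first expression, $E_\alpha$ is a $C^r$ piecewise polynomial on $\RR^n$. By the second,
$E_\alpha=e_\alpha(u)v^\alpha+o(|v|^j)$. Its Taylor coefficients in $v$ of any order $l$ with $j<l\le r$ are
again piecewise polynomials of class $C^{r-l}$ supported in $S$. We can thus match all Taylor
coefficients of $e$ in the order of increasing $|\alpha|$, by a sum of such functions.

For $v\ge 0$ this sum vanishes unless $u\ge 0$ and $u$ is within $O(|v|)$ of $S$. Multiply it by a
$C^r$ piecewise polynomial in $v$ that equals $1$ near $v=0$ and has small support. The product
$E_1$ has zero $r$-jets on $\tau$ and on the facets $u_i=0$. Every $k$-face other than $F$ lies in
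one of these facets. Hence $E_1$ has the required jets.

If the right side of (\ref{eq:bound}) is zero, take $E=0$. Otherwise let $Z$ be the $k$-skeleton
of $\sigma$. Whitney's theorem gives a $C^r$ function $E_0$ that has the same jets on $Z$ as $E_1$
and satisfies (\ref{eq:bound}). The difference $E_0-E_1$ has zero $r$-jets on $Z$, so it is a $C^r$
limit on $\sigma$ of smooth functions vanishing near $Z$ \cite[Chapter I]{Mal}. These are in turn
limits of tensor product splines of degree $r+1$ in each variable that vanish near $Z$. Adding a
suitable such spline to $E_1$ gives $E$.
\end{proof}

\subsection{Sufficiency of the classical conditions}

\begin{theorem} \label{th:subdiv}
Let $\cM$ be any rational $G^r$ mesh.
\begin{itemize}
\item[\pt{i}] There is an integer $m$ such that the splines of degree $\le m$ on subdivisions of
$\cM$ are dense in $G^r(\cM)$.
\item[\pt{ii}] Some subdivision of $\cM$ has a smooth realization by splines.
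\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $\cM$ is simplicial. Compatible polynomials on the faces of the boundary of a
simplex extend to a polynomial on the simplex. If they are positive, the extension can be made
positive by adding a multiple of the product of the barycentric coordinates. So a positive common
denominator of the gluing data on one facet extends to a positive continuous function on $\cM$
that is polynomial on each cell. Let $q$ be the product of these functions over all interior facets.

For any two cells containing a face $F$, condition \pt{G1} gives a well-defined transition $r$-jet
$\phi_{\sigma\sigma'}$ at each point of $F$. Its coefficients are polynomials on $F$ divided by
powers of $q|_F$. Call a collection $s=(s_\sigma)$ of $C^r$ functions {\em $k$-compatible} if its
jets correspond under these transitions at all points of the $k$-skeleton. Fix a large integer $L$
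and put $L_k=(n-1-k)L$.

We claim that for $-1\le k\le n-1$ there is $m_k$ such that each $g\in G^r(\cM)$ is a limit of
$k$-compatible collections of the form
\begin{equation} \label{eq:form}
s_\sigma=q_\sigma^{L_k}h_\sigma,\qquad
h_\sigma\in C^r(\sigma)\mbox{ piecewise polynomial of degree }\le m_k .
\end{equation}
For $k=-1$, approximate each $g_\sigma/q_\sigma^{L_{-1}}$ by tensor product splines. Now let $s$ be
such a collection for $k-1$. For each $k$-face $F$ choose one cell $\rho\supset F$, and for every
cell $\sigma\supset F$ put
\[
e=q_\sigma^{-L_k}\,\big(s_{\rho}\circ\phi_{\sigma\rho}-s_\sigma\big).
\]
The $r$-jets of $e$ vanish on $\partial F$, and they are $O(\|s-g\|)$ on $F$. On $F$, the derivatives
of order $\le r$ of $s_\rho$ and $s_\sigma$ are divisible by $q^{L_k+L-r}$. The chain rule costs a power of $q$
that depends only on the gluing data, and the division by $q_\sigma^{L_k}$ costs at most
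$q^{L_k+r}$. So if $L$ is large, the derivatives of $e$ are piecewise polynomial on $F$, of bounded
degree. Take $E$ from Lemma \ref{lm:ext} and add $q_\sigma^{L_k}E$ to $s_\sigma$. This makes the
jets correspond on $F$, and changes no jets on the other $k$-faces or on the $(k-1)$-skeleton.
Doing so for all $F$ changes $s$ by $O(\|s-g\|)$, which proves the claim.

An $(n-1)$-compatible collection (\ref{eq:form}) is a spline on a common subdivision of all the
partitions involved. This proves \pt{i}.

For \pt{ii}, subdivide so that two given points are vertices. There are $0$-compatible collections
(\ref{eq:form}) with arbitrary $r$-jets at these two points, since we can use Taylor polynomials
and cut-off functions. The corrections for $k\ge1$ keep these jets. Hence splines on subdivisions
separate points and provide charts everywhere. Apply Lemma \ref{lm:chart} \pt{ii} and pass to a
common subdivision.
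\end{proof}

\section{Splines on a fixed mesh}
\label{sec:fixed}

\begin{definition}
A {\em formal spline} at $p\in\cM$ is a collection of formal power series $g_\sigma$ at $p$, one for
each cell containing $p$, such that
\begin{equation} \label{eq:formal}
g_\sigma\equiv g_{\sigma'}\circ\phi_{\sigma\sigma'}\pmod{v^{r+1}}
\end{equation}
for adjacent cells. A {\em formal chart} consists of $n$ formal splines with zero constant terms
and independent linear terms.
\end{definition}

The difficulty in passing from formal to polynomial solutions is that (\ref{eq:formal}) involves
derivatives along the facets. The equations are not linear over a ring of polynomials, so flatness
of completion does not apply directly. Rings defined by equations of this kind may even fail to be
Noetherian; see Holmann's example in \cite[\S 2]{Ko}. We show that a formal chart rules this out.

We use three standard facts. Completion is exact on finite modules over a Noetherian local ring
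\cite[\S 8]{Mat}. If a Noetherian ring is finite over a subring, the subring is Noetherian
(Eakin--Nagata, \cite[\S 3]{Mat}). The local rings of an algebraic variety have reduced completions
(Chevalley, \cite[Chapter VIII, \S 13]{ZS}).

\subsection{Admissible rings}

Fix a formal chart $X=(X_1,\ldots,X_n)$ at $p$. On each cell containing $p$, use the linear part of
$X$ as the affine coordinates $x$. The coordinates of adjacent cells then agree on the common facet.
Let $\cO$ be the ring of rational functions in $x$ that are regular at $0$, and put
\[
B=\prod_{\sigma\ni p}\cO,\qquad \cP=\prod_{\sigma\ni p}\RR[x].
\]
Let $R_0\subset B$ consist of the collections with $g_\sigma\equiv g_{\sigma'}$ mod $v$ for adjacent
cells. Each of them has a single value $g(0)$.

Suppose that $B$ is finite over an $\RR$-subalgebra $R\subset R_0$. Then $R$ is Noetherian. It is
local with the maximal ideal $\fm=\{g:g(0)=0\}$, since all maximal ideals of $B$ contract to $\fm$.
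The $\fm$-adic and $x$-adic topologies of $B$ coincide. So the completion $\wh R$ is the closure of $R$
in $\wh B=\prod\RR[[x]]$. The completion of a finite $R$-module does not change if $R$ is replaced by
a smaller ring of this kind.

\begin{definition}
An $\RR$-subalgebra $R\subset R_0$ is {\em admissible} if:
\begin{itemize}
\item[\pt{R1}] $B$ is a finite $R$-module.
\item[\pt{R2}] $X_1,\ldots,X_n\in\wh R$.
\item[\pt{R3}] There is a finitely generated subalgebra $R^\circ\subset R$ with this property: for
every $q\in\RR[x]$ with $q(0)\ne0$, there is $Q\in R^\circ\cap q\cP$ with $Q(0)\ne 0$.
\end{itemize}
\end{definition}

The ring $R_0$ is admissible. Indeed, it contains the diagonal copy of $\cO$, which gives \pt{R1}.
It is the kernel of an $\cO$-linear map of finite modules, so $\wh R_0$ is defined in $\wh B$ by the
same congruences, which gives \pt{R2}. In \pt{R3} take $R^\circ=\RR[x]$ and $Q=q$.

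\subsection{Kernels of derivations}

Let $N$ be a finite $R$-module. An $\RR$-linear derivation $\delta:R\to N$ maps $\fm^{k+1}$ into
$\fm^kN$, so it extends continuously to $\wh\delta:\wh R\to\wh N$.

\begin{lemma} \label{lm:der}
Suppose that $R$ is admissible and $\wh\delta X_i=0$ for all $i$. Then $R'=\ker\delta$ is admissible,
and its completion is $\ker\wh\delta$.
\end{lemma}

\begin{proof}
It is enough to prove \pt{R1} and \pt{R3}. Indeed, by \pt{R1} the exact sequence
$0\to R'\to R\to N$ consists of finite $R'$-modules. Its completion gives the last claim and \pt{R2}.

We use induction on the Krull dimension $\nu$ of $N$, for all admissible rings at once. The case $N=0$ is trivial.
Take a filtration $N^i$ of $N$ with quotients $R/\fp_i$, where the $\fp_i$ are prime. The ring
$\delta^{-1}(N^{i-1})$ is the kernel of the derivation $\delta^{-1}(N^i)\to R/\fp_i$, and we treat
these derivations from the top down. The hypothesis on $X$ is inherited because $\wh{N^i}\subset\wh N$.
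We may thus assume that $N$ is annihilated by a prime ideal $\fp$, and that $A=R/\fp$ has dimension $\le\nu$.
Then $\delta(gh)=g\,\delta h$ for $h\in\fp$. Hence $N_0=\delta(\fp)$ is a submodule. Let $N_1/N_0$ be the
torsion submodule of the $A$-module $N/N_0$.

{\em Step 1: $\delta(R)\subset N_1$.} The finite torsion-free $A$-module $N/N_1$ embeds into a free
one. If the claim fails, we obtain a non-zero derivation $\partial:A\to A$ whose continuous
extension to $\wh A$ kills the images of the $X_i$. It then kills the image of $\RR[[X]]$. Since $X$ is
a formal coordinate system on each cell, $\wh B$ is finite over $\RR[[X]]$. Hence so are $\wh R$ and
$\wh A$. If $\mathfrak q$ is a prime of $B$ over $\fp$, then $\wh A$ embeds into the completion of
$B/\mathfrak q$, which is reduced by Chevalley's theorem. So $\wh A$ embeds into the product of its
localizations at the minimal primes, and these are fields. Each of them is a finite extension of the
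field generated by the image of $\RR[[X]]$. In characteristic zero, a derivation that vanishes on a
field vanishes on its finite extensions. Hence $\partial=0$, a contradiction.

{\em Step 2: condition \pt{R1}.} The module $N_1/N_0$ is zero or has dimension less than $\nu$. By
Step 1 and induction, $R_1=\delta^{-1}(N_0)$ is admissible. It contains $\fp$, and
\[
R_1=R'+\fp,\qquad \fp^2\subset R',\qquad R_1/R'\cong N_0\ \mbox{ as $R'$-modules}.
\]
The module $N_0$ is finite over $R_1/\fp$, which is a quotient of $R'$. Therefore $R_1$ is finite over
$R'$, and so is $B$.

{\em Step 3: condition \pt{R3}.} Write the generators of $R_1^\circ$ as $a_i+b_i$, with $a_i\in R'$
and $b_i\in\fp$. Let $S$ be the algebra generated by all $a_i$ and $b_i$, and let $\mathfrak b$ be its
ideal generated by the $b_i$. The elements $a_i$, $b_ib_j$, $b_ib_jb_l$ generate a subalgebra
$S'\subset R'$ that contains $\mathfrak b^2$. We show that $S'$ has the required property.

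Let $s\in\RR[x]$ be a common denominator of all $a_i,b_i$, with $s(0)\ne0$. Given $q$, choose
$Q\in R_1^\circ\cap qs\cP$ with $Q(0)\ne0$. Write $Q=a+b$, where $a$ is a polynomial in the $a_i$ and
$b\in\mathfrak b$. Then
\[
Q'=Q^{l}-l\,Q^{l-1}b\equiv a^l\pmod{\mathfrak b^2},
\]
so $Q'\in S'$ and $Q'(0)=Q(0)^l\ne0$. A power of $s$ is a denominator of $b$. Hence $Q^{l-2}b\in\cP$
for large $l$, and then $Q'\in q\cP$.
\end{proof}

\subsection{The realization theorem}

\begin{proposition} \label{pr:local}
Suppose that there is a formal chart at $p$. Let $\wh g$ be a formal spline at $p$, let $k\ge0$, and
let $p'\ne p$. Then there is a spline on $\cM$ that agrees with $\wh g$ to order $k$ on every cell
containing $p$, and vanishes at $p'$.
\end{proposition}

\begin{proof}
Starting from $R_0$, we impose (\ref{eq:formal}) one facet and one power of $v$ at a time. Suppose
that an admissible ring $R$ satisfies the congruence modulo $v^j$ on some facet, where $1\le j\le r$.
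The ring homomorphisms $g\mapsto g_\sigma$ and $g\mapsto g_{\sigma'}\circ\phi_{\sigma\sigma'}$ agree
modulo $v^j$. So their difference is a derivation $R\to v^j\cO/v^{j+1}\cO$. Its continuous extension
is given by the same formula, and kills $X$. By repeated use of Lemma \ref{lm:der}, the ring $R$ of
all solutions of (\ref{eq:formal}) in $B$ is admissible, and $\wh R$ is the ring of formal splines.

Choose $g\in R$ that agrees with $\wh g$ to order $k$. Let $q$ be the product of the following
polynomials, none of which vanishes at $0$: a common denominator of $g$; the $(r+1)$-th powers of the
equations of the facets that miss $p$, in all cells containing $p$; and a polynomial vanishing at
$p'$, if $p'$ lies in such a cell. By \pt{R3} there is $Q\in R\cap q\cP$ with $Q(0)=1$. The element
\[
\big(1-(1-Q)^{k+1}\big)\,g\in R
\]
has polynomial components and agrees with $\wh g$ to order $k$. The congruences (\ref{eq:formal})
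are identities of rational functions, so they give the $G^r$ conditions on the whole facets
through $p$. The $r$-jets on the other facets vanish. Extension by zero gives the required spline.
\end{proof}

\begin{theorem} \label{th:fixed}
For a rational $G^r$ mesh $\cM$, the following are equivalent:
\begin{itemize}
\item[\pt{i}] There is a formal chart at every point.
\item[\pt{ii}] $\cM$ has a smooth realization by splines.
\item[\pt{iii}] The splines on $\cM$ are dense in $G^r(\cM)$.
\item[\pt{iv}] At every point there is a chart whose pieces are $C^\infty$.
\end{itemize}
In this case every smooth realization in $\RR^D$ is a limit of smooth realizations by splines in the
same $\RR^D$.
\end{theorem}

\begin{proof}
Given \pt{i}, Proposition \ref{pr:local} provides spline charts everywhere. With $\wh g=1$ it shows
that splines separate points. Lemma \ref{lm:chart} \pt{ii} gives \pt{ii}. Splines form an algebra, so
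\pt{ii} implies \pt{iii} by Lemma \ref{lm:chart} \pt{iii}. The same lemma derives the last claim from
\pt{iii}. A smooth realization exists by Theorem \ref{th:subdiv}, so \pt{iii} implies \pt{iv}. Taking
Taylor series shows that \pt{iv} implies \pt{i}.
\end{proof}

\begin{remark}
A formal chart obviously exists at a point that lies in at most two cells. For $n=2$ only the
vertices need to be tested. For $r=1$, charts at the vertices are constructed in \cite[\S 4]{V}
from the conditions at crossing vertices. Theorem \ref{th:fixed} with $D=3$ then gives the
embeddings expected in \cite[\S 7]{V}.
\end{remark}

The obstruction in \cite{V} is already detected by $C^2$ pieces. In higher dimensions, no finite
order of differentiability can replace $C^\infty$ in part \pt{iv}. The next example rests on the
known difference between differentiable and algebraic solutions of linear equations \cite{FK}.

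\begin{example}
Let $n=4$, $r=1$, $k\ge4$, and put $a=t_1^k$, $b=t_2^k$, $H=(t_1t_2)^{k-1}$. Take four cells
$\sigma_i=[0,1]^2\times[-\frac12,\frac12]^2$ with coordinates $(u,v,t_1,t_2)$. On $\sigma_i$ introduce the
curved coordinates $(x,y)=u\,w_{i-1}+v\,w_i$, where
\[
w_0=w_4=(1,0),\quad w_1=(0,1),\quad w_2=(-1,a),\quad w_3=(b,-1).
\]
Glue along $x=0$, $y+ax=0$ and $x+by=0$ by the identity in $(x,y,t)$. Glue $\sigma_1$ to $\sigma_4$
along $y=0$ by $(x,y,t)\mapsto(x+Hxy,y,t)$. Conditions \pt{G1} and \pt{G2} hold.
For a formal spline at the origin, the four congruences (\ref{eq:formal}) add up to
\[
Hxy\,\partial_xg_4\in(x^2,y^2,axy,bxy).
\]
Since $H\notin(a,b)$, we get $\partial_xg_4(0)=0$. So there is no formal chart.

On the other hand, $H=2c_1a+2c_2b$ with $(c_1,c_2)=H\cdot(a,b)/(2a^2+2b^2)$. These two functions are
homogeneous of degree $k-2$, hence of class $C^{k-3}$. The pieces
\begin{align*}
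g_4&=x, & g_3&=g_4+c_2(x+by)^2,\\
g_2&=g_3+c_1(y+ax)^2, & g_1&=g_2-(c_2+c_1a^2)x^2
\end{align*}
form a $G^1$ function, because $g_1=x+Hxy+(c_1+c_2b^2)y^2$. Thus $(g,y,t_1,t_2)$ is a chart with
$C^{k-3}$ pieces at every point of the face $x=y=0$.
\end{example}

\section{Realizations of minimal degree}
\label{sec:degree}

Now the manifold is given, while the mesh and the gluing data are free. We obtain a nearby manifold
as the image of a long composition of affine maps and univariate splines of degree $r+1$. Such a
composition has a very high degree. The main point is that a change of parameters brings the
degree back to $r+1$.

Fix a convex piecewise polynomial $a\in C^r(\RR)$ of degree $r+1$, with $a(t)=0$ for $t\le-1$ and $a(t)=t$
for $t\ge1$. One may take for $a''$ a symmetric B-spline of degree $r-1$ with simple knots and
integral $1$. Put $a_\eps(t)=\eps\,a(t/\eps)$.

\begin{definition}
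A {\em network} on $\RR^D$ is a list of affine functions $\ell_1,\ldots,\ell_m$. It defines functions
of $x\in\RR^D$ recursively by
\[
t_i=\ell_i(x,y_1,\ldots,y_{i-1}),\qquad y_i=\max(t_i,0).
\]
An {\em output} is an affine map of $(x,y)$. The {\em rounding} with parameters $b\in\RR^m$, $\eps>0$
is defined by
\begin{equation} \label{eq:round}
t_i=\ell_i(x,y_1,\ldots,y_{i-1})+b_i,\qquad y_i=a_\eps(t_i).
\end{equation}
It is a {\em $\theta$-rounding} if all $|b_i|+\eps\le\theta$. A rounded output $\wt\Phi$ is of class
$C^r$, and differs from the original output $\Phi$ by $O(\theta)$.
\end{definition}

\subsection{Lowering the degree}

For generic $b$, the loci $t_i=0$ cross transversally. This is familiar from the theory of neural
networks \cite{GL}, \cite{Mas}. We use it to make the $t_i$ into affine parameters wherever
$a_\eps$ is non-linear.

\begin{proposition} \label{pr:lower}
Let $P\subset\RR^D$ be a finite simplicial complex, and fix a network. For almost every $b$ and all
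small enough $\eps$, there are a finite simplicial complex $K$ and a homeomorphism $\psi:K\to P$
with these properties. The map $\psi$ immerses each closed simplex of $K$ into a simplex of $P$.
On each simplex, $\psi$ and all functions $y_i\circ\psi$ of the rounding {\rm(\ref{eq:round})} are
polynomials of degree $\le r+1$.
\end{proposition}

\begin{proof}
Let $\Gamma$ and $\Gamma_\eps$ be the graphs of $\max(t,0)$ and $a_\eps$. The cells of $\Gamma$ are two
rays and the origin. Consider the product complex
\[
Y=P\times\Gamma^m\subset\RR^D\times(\RR^2)^m
\]
with points $z=(x,(t_i,y_i)_i)$. For a closed cell $C$ of $Y$, let $C^\circ$ be its relative interior
and $\vec C$ its linear space of directions. Let $\Lambda z=(t_i-\ell_i(x,y))_i$, with the linear part
$\Lambda_0$. Choose $b$ outside the null sets $\Lambda(C)$ for which $\Lambda_0\vec C\ne\RR^m$. Then
\begin{equation} \label{eq:transv}
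\Lambda_0\vec C=\RR^m\qquad\mbox{whenever } b\in\Lambda(C).
\end{equation}

We open each corner of $\Gamma$ into an interval. Put
\[
Y^*=\big\{(z,\tau)\in Y\times[-1,1]^m:\ \tau_i=\operatorname{sign}t_i\mbox{ whenever }t_i\ne0\big\}
\]
and $w(\tau)=\big(0,(\tau_i,a(\tau_i))_i\big)$. The map $(z,\tau)\mapsto z+\eps w(\tau)$ is a
homeomorphism from $Y^*$ onto $P\times\Gamma_\eps^m$. It takes the set
\[
K_\eps=\big\{(z,\tau)\in Y^*:\ \Lambda z=b-\eps\Lambda_0w(\tau)\big\}
\]
onto the graph $Z_\eps$ of the rounded network (\ref{eq:round}) over $P$. The set $K_0$ is a compact
polyhedron. Triangulate it so that on each simplex, $z$ stays in one closed cell of $Y$ and each
$\tau_i$ stays between consecutive knots of $a$. This is the complex $K$. It does not depend on $\eps$.

{\em A map $K\to K_\eps$.} Let $\{B_\xi\}$ be the Bernstein-B\'ezier basis of the continuous functions
of degree $\le r+1$ on the simplices of $K$, indexed by the domain points $\xi$. We have
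$z=\sum z(\xi)B_\xi$, and $w(\tau)=\sum w_\xi B_\xi$ for some vectors $w_\xi$. Let $C_\xi$ be the cell
with $z(\xi)\in C_\xi^\circ$. By (\ref{eq:transv}) we can choose
\[
g_\xi\in\vec C_\xi\qquad\mbox{with}\qquad\Lambda_0g_\xi=-\Lambda_0w_\xi .
\]
Put $g=\sum g_\xi B_\xi$. For small $\eps$ we have $z(\xi)+\eps g_\xi\in C_\xi^\circ$ for all $\xi$.
In a convex polyhedron, the open face containing a convex combination with positive weights depends
only on the open faces containing the combined points. Hence $z+\eps g$ always lies in the same
open cell of $Y$ as $z$. Therefore
\[
(z,\tau)\mapsto\big(z+\eps g(z,\tau),\,\tau\big)
\]
maps $K$ into $K_\eps$, preserving $\tau$ and the open cell of $z$.

{\em This map is bijective.} Fix $\tau$ and a cell $C$ with $C\times\{\tau\}\subset Y^*$. If $b$ is not
in the closed set $\Lambda(C)$, then for small $\eps$ neither $K$ nor $K_\eps$ has points over $C$.
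Otherwise $V=C\cap\Lambda^{-1}(b)$ is a non-empty polytope. It meets $C^\circ$. Indeed, a point of $V$
in an open face $C_1^\circ$ can be moved slightly into $C^\circ$, and by (\ref{eq:transv}) the value of
$\Lambda$ can be restored by a small vector of $\vec C_1$. The function $g(\cdot,\tau)$ is Lipschitz on
the convex set $V$, uniformly in $\tau$. So $z\mapsto z+\eps g(z,\tau)$ is injective on $V$ for small
$\eps$. It maps $V\cap C^\circ$ into
\[
V'=C^\circ\cap\Lambda^{-1}\big(b-\eps\Lambda_0w(\tau)\big).
\]
Both sets are convex and relatively open, of dimension $\dim C-m$. The image is open in $V'$ by
invariance of domain. It is also closed in $V'$, because $V$ is compact and $V\setminus C^\circ$ is
mapped outside $C^\circ$. So the image is $V'$.

It follows that $F=z+\eps g+\eps w(\tau)$ is a homeomorphism $K\to Z_\eps$, of degree $\le r+1$ on each simplex.

{\em $F$ is an immersion on each closed simplex $\sigma$.} The interior of $\sigma$ projects into one
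open cell of $Y$. If the $i$-th $\Gamma$-factor of this cell is a ray, then $\tau_i$ is constant on
$\sigma$. If it is the origin, then the coordinate $t_i$ of $F$ equals $\eps\tau_i$ on $\sigma$. So a
tangent vector $(\dot z,\dot\tau)$ killed by $dF$ has $\dot\tau=0$. Then
$\dot z+\eps\,dg(\dot z,0)=0$, which forces $\dot z=0$ for small $\eps$.

Let $\psi$ be the $x$-component of $F$. It is a homeomorphism onto $P$, and $F$ is the composition
of $\psi$ with the $C^r$ map $x\mapsto(x,t(x),y(x))$. Hence $\psi$ is an immersion on each simplex too.
\end{proof}

\subsection{A network of constant rank}

Let $M\subset\RR^D$ be a closed connected $C^\infty$ submanifold of dimension $n$. Let $U_\delta$ be its
closed $\delta$-neighborhood, and $\pi$ the nearest point projection onto $M$.

\begin{lemma} \label{lm:retract}
For each $\eta>0$ there are a network output $\Phi:\RR^D\to\RR^D$ and numbers $\delta,\theta,C>0$
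such that every $\theta$-rounding satisfies, for all $x\in U_\delta$ and $v\in T_{\pi(x)}M$,
\[
|\wt\Phi(x)-x|\le\eta,\qquad|d\wt\Phi_xv-v|\le\eta|v|,\qquad\|d\wt\Phi_x\|\le C,\qquad
\operatorname{rank}d\wt\Phi_x\le n .
\]
\end{lemma}

\begin{proof}
Network outputs are closed under composition, linear combinations, maxima and minima, since
$\max(\alpha,\beta)=\beta+\max(\alpha-\beta,0)$. After a $\theta$-rounding, the differential of a maximum is a convex
combination of the differentials of its two arguments. An argument gets the weight zero if it is
smaller than the other by more than $\theta$. The same holds for minima, with the order reversed.

Choose $\rho>0$ and finitely many orthonormal coordinate systems $x=(x',x'')\in\RR^n\times\RR^{D-n}$
centered on $M$, with two properties. In each cube $\|x\|_\infty\le4\rho$, the manifold is the graph
$x''=G(x')$ of a smooth map on $\|x'\|_\infty\le 4\rho$. The cubes $\|x\|_\infty<\rho$ cover $M$.
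We choose small numbers $\kappa\gg\delta$, then the network, and finally $\theta$. The constants in
$O(\kappa)$ and $O(\delta)$ depend only on the covering.

Work in one of the coordinate systems. Write each component $G_j$ as a difference of two functions
with positive definite Hessians. Replace each of the two by the maximum of its tangent affine functions
at the points of a fine finite net, and call the resulting difference $H_j$. A tangent function that
nearly attains the maximum at $x'$ is tangent at a point near $x'$. So for a fine net and small
$\theta$, every rounding $\wt H$ is within $\delta$ of $G$ in the $C^1$ norm on $\|x'\|_\infty\le3\rho$.
Put $c(x)=\kappa\,(2\rho-\|x\|_\infty)$ and
\[
h_j=\max\big(-\max(c,0),\ \min(H_j(x')-x_j'',\,c)\big),\qquad \Phi_*(x)=(x',x''+h).
\]
Thus $h_j$ is $H_j-x_j''$ truncated to $[-c,c]$ where $c\ge0$, and it is zero elsewhere. For small
$\theta$, the roundings have these properties:
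\begin{itemize}
\item[\pt{a}] If $\|x\|_\infty\ge3\rho$, then $\wt h=O(\delta)$ and $d\wt h=0$.
\item[\pt{b}] If $\|x\|_\infty\le3\rho$, then $|\wt h_j|\le|G_j(x')-x_j''|+O(\delta)$. Moreover, $d\wt h_j$ is a
convex combination of $d\wt H_j-dx_j''$ and covectors of norm $\le\kappa$.
\item[\pt{c}] If $\|x\|_\infty\le\frac32\rho$ and all $|G_j(x')-x_j''|\le\kappa\rho/4$, then
$d\wt\Phi_*=(dx',d\wt H)$ has rank $n$.
\end{itemize}
Let $p\in M$ and $|x-p|=O(\delta)$. In case \pt{b} the point $p$ is on the graph of $G$. So
$G(x')-x''=O(\delta)$, and $d\wt H-dx''$ is $O(\delta)$ on unit vectors $v\in T_pM$. Hence in both cases
\pt{a} and \pt{b},
\[
\wt\Phi_*(x)=p+O(\delta),\qquad d\wt\Phi_*v=v+O(\kappa),\qquad\|d\wt\Phi_*\|=O(1).
\]

Let $\Phi$ be the composition of the maps $\Phi_*$ for all the coordinate systems. For $x\in U_\delta$ and
$p=\pi(x)$, all successive images of $x$ stay within $O(\delta)$ of $p$, and the three estimates pass
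to the composition. The point $p$ lies in one of the cubes $\|x\|_\infty<\rho$. Since
$\delta\ll\kappa$, property \pt{c} applies to the corresponding factor. So the rank is at most $n$.
\end{proof}

\subsection{The degree theorem}

\begin{theorem} \label{th:degree}
Let $M\subset\RR^D$ be a closed connected $C^\infty$ submanifold of dimension $n$, and let $r\ge1$.
\begin{itemize}
\item[\pt{i}] There are $C^r$ embeddings $M\to\RR^D$, arbitrarily $C^1$ close to the inclusion, whose
images are the images of smooth realizations of simplicial rational $G^r$ meshes by splines of
total degree $\le r+1$.
\item[\pt{ii}] If the affine hull of $M$ has dimension at least $\binom{n+r}{r}$, then the degree
$r+1$ cannot be lowered.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\Phi$ from Lemma \ref{lm:retract} with a small $\eta$. For any $\theta$-rounding, $\wt\Phi|_M$ is a $C^r$
embedding close to the inclusion. Let $M'=\wt\Phi(M)$. On $U_\delta$ the rank of $\wt\Phi$ is exactly $n$, and
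\begin{equation} \label{eq:split}
\ker d\wt\Phi_x\oplus T_{\pi(x)}M=\RR^D.
\end{equation}

We claim that $\wt\Phi$ maps every interior point $x$ of $U_\delta$ into $M'$. Let $y$ minimize the distance
to $M$ on the compact set $\{y\in U_\delta:\wt\Phi(y)=\wt\Phi(x)\}$. Then $y$ is an interior point, and by
the rank theorem this set is a manifold near $y$ with the tangent space $\ker d\wt\Phi_y$. If $y\notin M$,
the differential of the distance at $y$ is non-zero, yet it vanishes on both summands in
(\ref{eq:split}). Hence $y\in M$, as claimed.

By the Cairns--Whitehead theorem \cite[\S\S 8--10]{Mu}, $M$ has smooth triangulations whose secant maps
$j:M\to\RR^D$ are embeddings, arbitrarily close to the inclusion in the $C^1$ norm on all simplices.
Fix such $j$ close enough in terms of $\eta,\delta,C$, so that in particular $P=j(M)$ lies in the interior of
$U_\delta$. Then for every $\theta$-rounding, the map $\wt\Phi\circ j$ differs from the inclusion by a map with
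Lipschitz constant $O(\eta)$. So it is injective, and an immersion on each simplex. Its image lies in
$M'$, and equals $M'$ by invariance of domain.

Now choose a $\theta$-rounding and $\psi:K\to P$ by Proposition \ref{pr:lower}. The map $f=\wt\Phi\circ\psi$
is a homeomorphism $K\to M'$. On each closed simplex it is a polynomial immersion of degree $\le r+1$.

It remains to exhibit the gluing data. Let $p$ lie on the common facet $\tau$ of two cells
$\sigma,\sigma'$. Choose a linear map $\lambda:\RR^D\to\RR^n$ that gives $C^r$ coordinates on $M'$ near
$f(p)$, and put $\phi=(\lambda f_{\sigma'})^{-1}\circ\lambda f_\sigma$. Near $p$, this map is the identity
on $\tau$, and $f_\sigma$ and $f_{\sigma'}\circ\phi$ have equal $r$-jets on $\tau$. Since $f_{\sigma'}$ is an
immersion, the last property determines the $r$-jets of $\phi$. So they do not depend on $\lambda$, and
they satisfy \pt{G1}. By implicit differentiation their coefficients are rational functions on $\tau$
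with a denominator that is non-zero at $p$. A sum of squares of finitely many such denominators serves
on all of $\tau$. This gives the form (\ref{eq:trans}).

The continuous map $f^{-1}$ is Lipschitz on each of the finitely many closed sets $f(\sigma)$. Hence it is
Lipschitz along paths in $M'$, and $f$ is bi-Lipschitz. Its derivative on each tangent cone is
therefore injective, which is \pt{G2}. This proves \pt{i}.

If a spline of degree $\le r$ vanishes on one cell, then it has zero $r$-jets on a facet of each
adjacent cell, so it vanishes there too. Thus on any $G^r$ mesh, the splines of degree $\le r$ form a
space of dimension at most $\binom{n+r}{r}$ that contains the constants. A realization by them lies in an
affine subspace of dimension less than $\binom{n+r}r$, and so does any limit of such realizations.
This proves \pt{ii}.
\end{proof}

\section{A topological restriction}
\label{sec:top}

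Gluing data is often taken with polynomial $\beta_1$ and constant $\gamma_1$ in (\ref{eq:trans}).
Equivalently, the Jacobian matrices of the transitions along the facets, and their inverses, have
polynomial entries. We show that such data does not exist on all manifolds. The proof is an elementary
form of a principle from Hodge theory \cite{De}: a non-zero Chern class of an algebraic bundle cannot
lie in cohomology of weight zero.

\begin{theorem} \label{th:pont}
Let $\cM$ be a rational $G^r$ mesh that is a closed manifold. If $\beta_1$ is polynomial and $\gamma_1$
is constant on every facet, then all rational Pontryagin classes of $\cM$ of positive degree vanish.
\end{theorem}

\begin{proof}
By Theorem \ref{th:subdiv} and Lemma \ref{lm:chart}, $\cM$ is a $C^r$ manifold. We may assume that it is
simplicial. Its tangent bundle $T$ is glued from trivial bundles on the cells by matrices that are
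polynomial on every common face. So it makes sense to speak of continuous sections of $T$ or $T^*$ that are
polynomial on each simplex. Such sections extend from any subcomplex to $\cM$, one simplex at a time.

There are finitely many such sections with $\sum s_k\otimes s_k^*=\mathrm{id}_T$. Indeed, suppose that this
identity holds on a subcomplex containing the boundary of a new simplex $F$. On $F$, write the defect as
$\sum e_i\otimes e_i^*$ with a polynomial frame $e_i$. The $e_i^*$ vanish on $\partial F$. Extend them by zero to the
subcomplex, then extend all $e_i,e_i^*$ to $\cM$ and add them to the list. The identity now holds on $F$ too.

The matrix $\Pi=(s_k^*(s_l))$ is idempotent, continuous, and polynomial on each simplex. Its image is
isomorphic to $T$. For any complex matrix $\Pi$ with these three properties, and any integral simplicial
$2j$-cycle $c$, Chern--Weil theory \cite[Appendix C]{MS} gives
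\[
I(\Pi):=\int_c\operatorname{tr}\Pi\,(d\Pi)^{2j}
=\pm\,j!\,(2\pi i)^j\,\langle\operatorname{ch}_j(\operatorname{im}\Pi),c\rangle\in(2\pi i)^j\QQ .
\]
In barycentric coordinates, $I(\Pi)$ is a polynomial over $\QQ$ in the coefficients of $\Pi$. Since
$2\pi i$ is transcendental, there is a field automorphism $\alpha$ of $\CC$ with $\alpha(2\pi i)=2\pi i+1$.
Applying $\alpha$ to the coefficients gives another such matrix $\Pi^\alpha$, and
$I(\Pi^\alpha)=\alpha(I(\Pi))$. This number lies in both $(2\pi i)^j\QQ$ and $(2\pi i+1)^j\QQ$. For $j\ge1$ it
must be zero. Hence $\operatorname{ch}_j(T\otimes\CC)=0$ for all $j\ge1$, and the rational Chern classes of
$T\otimes\CC$ vanish.
\end{proof}

For example, the complex projective plane has a $G^1$ realization by quadratic patches by Theorem
\ref{th:degree}. Since its first Pontryagin class is non-zero, it has no gluing data with polynomial $\beta_1$
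and constant $\gamma_1$, on any mesh.

\section{Conclusions and perspectives}
\label{sec:concl}

Rational gluing data, as used in \cite{V}, is an adequate setting for geometric continuity in all
dimensions. It reaches every closed smooth manifold, which polynomial data does not. Under the
classical conditions, any failure of realization by polynomial splines is visible in formal power
series at a single point. Every such failure, including that of Peters and Fan, can be removed by
subdividing cells while keeping the gluing data.

The results are existence theorems, and several quantitative questions remain. Theorem \ref{th:fixed}
gives no bound for the degree. Theorem \ref{th:subdiv} gives a bound that depends on the gluing data,
with no control of the subdivision. The manifolds of Theorem \ref{th:degree} are of class $C^r$, but
they approximate $M$ only in the $C^1$ sense. They contain flat pieces and thin strips of high
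curvature, and we have not estimated the number of patches. On the same meshes, Theorem \ref{th:fixed}
gives $C^r$ approximation at the price of a higher degree. It would be useful to know the least degree
for which $C^r$ approximation is possible on all manifolds. We also do not know whether every closed
manifold with vanishing rational Pontryagin classes has polynomial gluing data.

\end{document}
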